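\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathbbol,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem*{xmps}{Examples}

\newcommand{\fS}{\mathfrak S}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\tR}{\widetilde R}

\title{Prismatic crystals without Frobenius and weak admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic with perfect residue field. A prismatic vector bundle on $\cO_K$ carries a connection with simple poles along the Frobenius pullbacks of the Hodge-Tate divisor. We say that the bundle is of Hodge type if these singularities are apparent, with bounded exponents. We classify such bundles up to isogeny by linear algebra: they correspond to the bounded sequences of filtered vector spaces, linked by semilinear maps, all of whose small perturbations are weakly admissible. This is a Colmez-Fontaine theorem for crystals that have no Frobenius structure. Every sequence of filtrations with bounded jumps occurs. When the residue field is finite, the bundles of Hodge type are, up to isogeny, exactly the limits of direct summands of the crystals attached to crystalline representations with bounded weights.
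\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$, and let $K_0:=W(k)[1/p]$. Crystalline representations of $G_K$ are described by weakly admissible filtered $\phi$-modules (Colmez and Fontaine, \cite{CF}), and their lattices by prismatic $F$-crystals (Bhatt and Scholze, \cite{BS23}, theorem 5.6). Together, these theorems give an equivalence
\begin{equation}\label{CF}
\Vect^\phi(\cO_K,\cO_{\mathbb\Delta})[1/p]\simeq \mathrm{MF}^{\phi,\mathrm{wa}}_K .
\end{equation}

Much less is known about the category $\Vect(\cO_K,\cO_{\mathbb\Delta})$ of prismatic vector bundles without Frobenius structure. Its Hodge-Tate and de Rham versions are treated in \cite{BL22a}, \cite{BL22b}, \cite{AHL}, \cite{GMW22} and \cite{GMW23}. Gros, Le Stum and Quir\'os raise the problem of understanding the category itself in \cite{GLQ}. For $K=K_0(\zeta_p)$, they identify it with a category of modules with a twisted connection, and Zeyu Liu extends this description considerably in \cite{Liu}. These results turn a crystal into a differential or difference equation. As far as we know, there has been no counterpart of the right hand side of \eqref{CF}. Our purpose is to provide one.

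Let $(\fS,E)$ be the Breuil-Kisin prism, with $\fS=W(k)[[u]]$. The value of a prismatic vector bundle on this prism has a connection with at most a simple pole at each of the points $\phi^n(E)=0$. We say that the bundle is \emph{of Hodge type} if all these singularities are apparent, with exponents in a fixed interval (definition \ref{hodge}). The condition is local at each pole and involves no Frobenius structure. It holds for all $F$-crystals.

On the side of linear algebra, a \emph{filtered sequence} is a diagram
\[
D_0\overset\phi\longleftarrow D_1\overset\phi\longleftarrow D_2\overset\phi\longleftarrow\cdots
\]
of semilinear bijections between finite dimensional $K_0$-vector spaces, with a lattice in each $D_n$ and a filtration on each $D_n\otimes K$. The maps $\phi^{\pm1}$, the jumps of the filtrations and the morphisms are required to be bounded independently of $n$. The sequence is \emph{weakly admissible} if Fontaine's inequalities, summed over any interval of indices, hold up to a fixed constant. It is \emph{stably weakly admissible} if this remains true after every uniformly small perturbation of the maps and of the filtrations (definition \ref{wa}). Our main result is the following.

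\medskip\noindent
\textbf{Theorem} (see theorem \ref{main}). \textit{The isogeny category of prismatic vector bundles of Hodge type on $\cO_K$ is equivalent to the category of stably weakly admissible filtered sequences.}
\medskip

There is no restriction on $p$, on the ramification, on the rank or on the length of the interval of exponents. An $F$-crystal gives a constant sequence, namely its filtered $\phi$-module. For general sequences, weak admissibility alone is not enough (example 2 in section \ref{secseq}): the admissible locus is the \emph{interior} of the weakly admissible locus.

The class of Hodge type is much larger than that of $F$-crystals, since the filtrations can be prescribed arbitrarily (theorem \ref{RH}). It is nevertheless determined by Galois representations:

\medskip\noindent
\textbf{Theorem} (see theorem \ref{dense}). \textit{Assume that $k$ is finite. A prismatic vector bundle is of Hodge type with weights in $[a,b]$ if and only if it is isogenous to a limit of direct summands of the bundles attached to crystalline lattices with weights in $[a,b]$.}
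\medskip

We do not classify bundles with non-apparent singularities or unbounded exponents. The proof of the main theorem does not use the Colmez-Fontaine theorem (remark \ref{const} explains how the two are related).

The work closest to ours is that of Genestier and Lafforgue \cite{GL} on Kisin's classification \cite{Kis} of Breuil-Kisin modules with Frobenius. We take from them the idea of iterating modifications along $E=0$ and of bounding the resulting lattices, which goes back to Laffaille \cite{Laf}. In their setting, one argues with subspaces stable under a single map $\phi$, and there is no such map here. The substitutes are a maximum principle for approximately invariant vectors (proposition \ref{approx}) and a comparison between two systems of lattices (proposition \ref{two}). Our chains of Frobenius antecedents are analogous to the $F$-divided sheaves of \cite{Gie} and to the non-periodic Higgs-de Rham flows of \cite{LSZ}.

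The article is organized as follows.

Section \ref{seccalc} sets up an absolute calculus on the Breuil-Kisin prism, in the spirit of \cite{GLQ}. It describes a prismatic vector bundle by the matrix of its formal solutions (proposition \ref{forms}).

Section \ref{secfrob} proves a Frobenius descent theorem. It follows that a bundle of Hodge type is the first term of a unique infinite chain of Breuil-Kisin type (theorem \ref{chain}).

Section \ref{secseq} introduces filtered sequences and attaches one to each bundle of Hodge type.

Section \ref{secmax} contains two maximum principles. The first gives full faithfulness, and the second gives stable weak admissibility.

Section \ref{secadm} constructs a bundle from a stably weakly admissible sequence.

Section \ref{secgal} gives the applications to prescribed filtrations and to Galois representations.

\subsection*{Notations}

We put $W=W(k)$ and $e=[K:K_0]$. We fix a uniformizer $\pi$ of $K$ and normalize its minimal polynomial $E\in W[u]$ by $E(0)=p$. The Frobenius $\phi$ of $K_0$ is extended to power series by raising the variables to the $p$th power. We set $|p|=1/p$ and $\rho_n:=p^{-1/(ep^n)}$.

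For $f=\sum a_mu^m\in K_0[[u]]$ and $0<\rho\le1$, we write $|f|_\rho:=\sup|a_m|\rho^m\in[0,\infty]$. For matrices we take the maximum over the entries. This is submultiplicative, $|\phi(f)|_{\rho}=|f|_{\rho^p}$ and $|E^{-1}|_{\rho_0}=p$. By multiplicativity of Gauss norms, if $n\ge1$, $|f|_{\rho_n}<\infty$ and $f(\pi)=0$, then
\begin{equation}\label{div}
|f/E|_{\rho_n}=p^{1/p^n}|f|_{\rho_n}.
\end{equation}
We denote by $T\subset K_0[[u]]$ the Tate algebra of the closed disc of radius $\rho_0$. Expansion at $\pi$ embeds $T$ in $K[[t]]$, where $t=u-\pi$, and $T/E^h=K[t]/t^h$.

\section{Absolute calculus on the Breuil-Kisin prism}\label{seccalc}

We embed here the self-product of the Breuil-Kisin prism in a power series ring, where descent data can be solved.

We use the following facts (\cite{BS23}, section 2, and \cite{DL}, sections 2.1 and 4.1). The prism $(\fS,E)$ covers the final object of the absolute prismatic site of $\cO_K$. Its self-product is the $(p,E)$-completed $\delta$-ring
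\[
R:=W[[u,v]]\{\omega\}^\wedge,\qquad \omega:=\frac{v-u}{E(u)} .
\]
This ring is flat over $\fS$, it has an involution exchanging $u$ and $v$, and $E(v)/E(u)\in R^\times$. The triple product is $R^{(2)}=R\widehat\otimes_\fS R$. Prismatic vector bundles are equivalent to finite free $\fS$-modules with a descent datum over $R$.

Let $\omega_0=\omega,\omega_1,\ldots$ be the components of the image of $\omega$ under the ring map $R\to W(R)$ given by the $\delta$-structure. They generate the same ring as the $\delta^i(\omega)$, and
\begin{equation}\label{ghost}
\phi^n(\omega)=\sum_{i=0}^np^i\omega_i^{p^{n-i}}.
\end{equation}
If $n=\sum n_ip^i$ with $0\le n_i<p$, we set $\omega^{\{n\}}:=\prod\omega_i^{n_i}$.

\begin{lem}\label{phiom}
We have $\phi(\omega_i)\in ER$ for all $i$, and $\phi(\omega_i)\to0$ in $R$.
\end{lem}

\begin{proof}
The first argument is that of \cite{GMW23} and \cite{GLQ}. For $n\ge1$, we have $\phi^n(E)\phi^n(\omega)=v^{p^n}-u^{p^n}\in ER$. Since $R/E$ is flat over $\cO_K$, we get $\phi^n(\omega)\in ER$. The Witt vector $(\phi(\omega_i))_i$ therefore has zero ghost components in the $p$-torsion free ring $R/E$, so it vanishes there.

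Let $Q=R/(p,u)^m$ and let $x\in W(Q)$ be the image of $\omega$. The vectors whose components are nilpotent and almost all zero form an ideal $\widehat W(Q)$ of $W(Q)$, which contains $[u]$, $[v]$ and $[p]$. The relation $E(u)\omega=v-u$ gives $px\in\widehat W(Q)$. We have $p=[p]+V(\epsilon)$ with $\epsilon\in W(\mathbb Z_p)^\times$. Hence $V(\epsilon Fx)\in\widehat W(Q)$, and $Fx\in\widehat W(Q)$. The components of $Fx$ are the images of the $\phi(\omega_i)$.
\end{proof}

\begin{lem}\label{val}
Let $(\gamma_i)\in W(\mathbb Q_p)$ have ghost components $(1,b_1,b_2,\ldots)$ with $b_n\in p\mathbb Z_p$. Then $v_p(\gamma_n)=-(p^n-1)/(p-1)=-v_p(p^n!)$.
\end{lem}

\begin{proof}
We have $p^n\gamma_n=b_n-\sum_{i<n}p^i\gamma_i^{p^{n-i}}$. By induction, the $i$th term of the sum has valuation $i-(p^n-p^{n-i})/(p-1)$. This is zero for $i=0$ and decreases strictly up to $i=n-1$. The last term therefore determines the valuation.
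\end{proof}

We filter $K_0[[u,v]]$ and its subrings by the powers of $J:=(u,v)$, and we put $\varpi:=(v-u)/p$. Monomial bases and filtrations of the following kind are used in \cite{AKN}.

\begin{prop}\label{embed}
There exists an injective $\phi$-equivariant map $R\to K_0[[u,v]]$, which is continuous for coefficientwise convergence. Every element of $R$ is uniquely $\sum a_n\omega^{\{n\}}$ with $a_n\in\fS$ and $a_n\to0$. The element $u^m\omega^{\{n\}}$ has order $m+n$, and the initial forms of these elements are a $W$-basis of the divided power algebra
\[
\mathrm{gr}\,R=W[u]\langle\varpi\rangle .
\]
Similarly, $R^{(2)}\subset K_0[[u,v,w]]$ and $\mathrm{gr}\,R^{(2)}=W[u]\langle\varpi,\varpi'\rangle$ with $\varpi'=(w-v)/p$.
\end{prop}

\begin{proof}
Since $E$ and $p$ are invertible in $K_0[[u,v]]$, the elements $\omega_i$ make sense in this ring. By \eqref{ghost}, $\omega_i$ has order at least $p^i$, and its part of degree $p^i$ is the $i$th Witt component $\varpi_i$ of $\varpi$. We have $\phi(\varpi)\in p\varpi\mathbb Z[u,\varpi]$. Hence $W[u]\langle\varpi\rangle$ is a $\delta$-ring, and it contains $\varpi_i$. Modulo $u$, we have $\phi^n(\varpi)=p^{p^n-1}\varpi^{p^n}$. By lemma \ref{val}, $\varpi_i$ is a unit times $\varpi^{[p^i]}$ modulo $u$. The initial form of $\omega^{\{n\}}$ is therefore a unit times $\varpi^{[n]}$ modulo $u$, and we obtain the stated basis.

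Modulo $J^m$, the elements $u$, $v$ and $\omega_i$ generate a finite $W$-algebra, which is $(p,E)$-complete. This gives the continuous map on $R$. By lemma \ref{phiom}, $\omega_i^p\in(p,u)R$. Thus the $\omega^{\{n\}}$ span $R/(p,u)$, and by completeness every element of $R$ has an expansion as stated. Uniqueness and injectivity follow from the independence of the initial forms. The same proof applies to $R^{(2)}$, with the products $\omega^{\{m\}}(u,v)\omega^{\{n\}}(v,w)$.
\end{proof}

The involution and the three maps $R\to R^{(2)}$ are the evident substitutions of variables, as one checks on the $\omega_i$ using \eqref{ghost}.

Every element of $K_0[[u,v]]$ is uniquely $\sum a_n\omega^{\{n\}}$ with $a_n\in K_0[[u]]$. The $J$-adic closure of $R$ is the ring
\[
\tR:=\Big\{\sum a_n\omega^{\{n\}},\ a_n\in\fS\Big\}\simeq\fS^{\mathbb N}.
\]
We have $\mathrm{gr}\,\tR=\mathrm{gr}\,R$ and $\mathrm{gr}(E\tR)=p\,\mathrm{gr}\,R$.

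\begin{cor}\label{phiR}
Frobenius maps $\tR$, with the product topology, continuously into $R$. It sends the series with $a_0=0$ into $ER$. Moreover, $\tR\cap R[1/E]=R$.
\end{cor}

\begin{proof}
By lemma \ref{phiom}, $\phi(\omega^{\{n\}})$ tends to $0$ and lies in $ER$ for $n>0$. The rest follows because multiplication by $E$ is a closed embedding of $\fS$ into itself.
\end{proof}

The next lemma allows us to test divisibility by $E$ on Taylor coefficients. We identify $K_0[[u,v]]$ with $K_0[[u]][[\omega]]$.

\begin{lem}\label{test}
We have $\tR\subset T[[\omega]]$ and $\tR\cap ET[[\omega]]=E\tR$. Consequently, $\tR[1/E]\cap T[[\omega]]=\tR$.
\end{lem}

\begin{proof}
For $n\ge1$, we have
\[
\phi^n(\omega)=\frac{(u+E\omega)^{p^n}-u^{p^n}}{\phi^n(E)}\in E\omega T[\omega],
\]
and $p^{-n}\phi^n(\omega)\to0$ in $T[\omega]/\omega^b$ for every $b$. By \eqref{ghost}, $\omega_n\in\omega T[\omega]$ and
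\[
\omega_n=p^{-n}\phi^n(\omega)-\sum_{l\ge1}p^{-l}\omega_{n-l}^{p^l}.
\]
Only the terms with $p^l<b$ survive modulo $\omega^b$, and they depend only on $\omega_{n-l}$ modulo $\omega^{b-1}$. By induction on $b$, we get $\omega_n\to0$ in $T[\omega]/\omega^b$. A product of $b$ of the $\omega_i$ is zero in this ring, so $\omega^{\{n\}}\to0$ as well. This proves the inclusion.

By lemma \ref{val}, the image of $\omega^{\{n\}}$ in $(T/E)[[\omega]]=K[[\omega]]$ is a nonzero multiple of $\omega^n$. Hence $\sum a_n\omega^{\{n\}}$ has zero image only if $E$ divides every $a_n$.
\end{proof}

\begin{dfn}
Let $D$ be a $K_0$-vector space of dimension $d$. A \emph{form} of $D[[u]]$ is an $\fS$-submodule $\fM$ generated by a $K_0[[u]]$-basis. If $X\in\GL_d(K_0[[u]])$ expresses such a basis in a basis of $D$, then its \emph{Taylor matrix} is
\[
\theta(X):=X(u)^{-1}X(v).
\]
The form is \emph{stratified} (resp.\ \emph{hyperstratified}) if $\theta(X)$ has entries in $\tR$ (resp.\ in $R$).
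\end{dfn}

We write $\fM(0)\subset D$ for the lattice of values at $u=0$. We call $\fM$ \emph{constant} if $\fM=\fM(0)\otimes_W\fS$.

Define the \emph{absolute derivatives} on $D[[u]]$ by $s(v)=\sum\partial^{\langle n\rangle}(s)\omega^{\{n\}}$. The operator $\partial^{\langle n\rangle}$ is $K_0$-linear and lowers the $u$-adic order by at most $n$. Since $W[[v]]\subset R$, a form is stratified if and only if it is stable under all the $\partial^{\langle n\rangle}$.

\begin{prop}\label{forms}
Prismatic vector bundles on $\cO_K$ are equivalent to pairs $(D,\fM)$ with $\fM$ a hyperstratified form. The morphisms are the linear maps $f:D\to D'$ such that $f(\fM)\subset\fM'$. Frobenius pullback corresponds to $X\mapsto\phi(X)$.
\end{prop}

\begin{proof}
A descent datum is a matrix $\theta\in\GL_d(R)$ such that $\theta(u,v)\theta(v,w)=\theta(u,w)$. Setting $u=0$ gives $\theta=\theta(X)$ with $X(v):=\theta(0,v)$. Conversely, $\theta(X)$ satisfies the cocycle condition, and its inverse is obtained by exchanging $u$ and $v$. A morphism is a matrix $G$ over $\fS$ such that $\theta'(u,v)G(v)=G(u)\theta(u,v)$. This says that $X'GX^{-1}$ is constant.
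\end{proof}

Finally, $\nabla:=\mathrm d/\mathrm du$ acts on $D[[u]]$. Its matrix in the basis of $\fM$ is $\Omega=X^{-1}\mathrm dX/\mathrm du$, which is the coefficient of $v-u$ in $\theta(X)$. Assume that $\fM$ is stratified, and write $\theta(X)=\sum C_n\omega^{\{n\}}$ with $C_n\in M_d(\fS)$. Then $C_0=1$. Since $\omega_i\equiv p^{-i}\phi^i(\omega)$ modulo $(v-u)^2$, we find
\begin{equation}\label{conn}
\Omega=\sum_{i\ge0}C_{p^i}\frac{u^{p^i-1}}{\phi^i(E)} .
\end{equation}
This matrix is meromorphic on the open unit disc, with at most simple poles at the zeros of the $\phi^i(E)$.

\section{Frobenius descent}\label{secfrob}

We show that an apparent singularity at $\pi$ can be removed, and that what remains is a Frobenius pullback.

Let $\widehat\fS_n$ be the completion of $\fS[1/p]$ at $\phi^n(E)$. It is a power series ring in $t_n:=u-\pi_n$ over its residue field, where $\pi_n$ is the class of $u$. Thus $\widehat\fS_0=K[[t]]$. If $\fM$ is stratified, then $t_n\nabla$ acts on $\fM\otimes\widehat\fS_n$ by \eqref{conn}.

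\begin{dfn}\label{hodge}
A stratified form $\fM$, or a prismatic vector bundle, is \emph{of Hodge type with weights in $[a,b]$} if, for every $n\ge0$, the module $\fM\otimes\widehat\fS_n$ has a basis of eigenvectors for $t_n\nabla$ with eigenvalues in $\{-b,\ldots,-a\}$. It is \emph{of Hodge type} if this holds for some integers $a\le b$.
\end{dfn}

\begin{rmks}\label{crit}
Put $M=\fM\otimes\widehat\fS_n$.
\begin{enumerate}
\item The condition at $n$ means that $M[1/t_n]$ has a horizontal basis, whose span $N$ satisfies $t_n^{-a}N\subset M\subset t_n^{-b}N$. Indeed, a lattice in $N[1/t_n]$ which is stable under $t_n\nabla$ is graded by the powers of $t_n$.
\item Let $r=b-a+1$. The condition also means that $\prod_{i=a}^b(t_n\nabla+i)$ kills $M/t_n$ and that $\prod_{i=a-r+1}^b(t_n\nabla+i)$ kills $M/t_n^r$. Indeed, an eigenbasis of $M/t_n$ then lifts to eigenvectors in $M/t_n^r$. These lift to $M$ because $t_n\nabla+i$ is bijective on $t_n^rM$ for $i\ge a$.
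\end{enumerate}
\end{rmks}

Let $\fM$ be a form and let $H$ be a $K[[t]]$-lattice in $\fM\otimes K((t))$. The \emph{modification} of $\fM$ along $H$ is
\[
\fM':=\{s\in\fM[1/E],\ s\in H\}.
\]
For large $l$, we have $E^l\fM\subset\fM'\subset E^{-l}\fM$, and $E^{-l}\fM/\fM'$ has no $p$-torsion. This quotient has projective dimension at most $1$, so $\fM'$ is free. It is the only form which spans $H$ and satisfies $\fM'[1/E]=\fM[1/E]$.

\begin{lem}\label{modif}
If $\fM$ is stratified and $H$ is stable under $t\nabla$, then $\fM'$ is stratified. If $H$ is stable under $\nabla$, then the Taylor matrix of any basis of $\fM'$ is $1$ modulo $E\tR$.
\end{lem}

\begin{proof}
Let $X$ be the matrix of a basis of $\fM'$. The entries of $\theta(X)$ lie in $\tR[1/E]$, and
\[
\theta(X)=\sum_{l\ge0}E^l\Omega_l\frac{\omega^l}{l!},\qquad \Omega_0=1,\quad\Omega_{l+1}=\frac{\mathrm d\Omega_l}{\mathrm du}+\Omega\Omega_l,
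\]
with $\Omega\in M_d(T[1/E])$. In the first case $\Omega$ has at most a simple pole at $\pi$, so $E^l\Omega_l\in M_d(T)$. In the second case $\Omega_l\in M_d(T)$. We conclude with lemma \ref{test}.
\end{proof}

The next statement is an absolute analog of the existence of Frobenius antecedents for $p$-adic differential equations (\cite{CD}). For $\mathbb Z_p$, a related full faithfulness theorem is proved in \cite{BL22a}, section 3.6. Note that we only claim that the antecedent is stratified.

\begin{prop}\label{descent}
Let $\fM$ be a form whose Taylor matrix is $1$ modulo $E\tR$. Then $\fM$ has a basis with matrix $\phi(Y)$, where $\theta(Y)\in M_d(\tR)$.
\end{prop}

\begin{proof}
All the matrices $X$ and $Y$ below have constant term $1$. For $\alpha\in M_d(K_0)$ and $m\geq1$, we have
\[
\theta(Y+\alpha u^m)\equiv\theta(Y)+\alpha(v^m-u^m)\mod J^{m+1}.
\]
Moreover, $v^m-u^m=pm\,u^{m-1}\varpi+\cdots$ is divisible by $pm$ in $\mathrm{gr}\,R$. Hence $\alpha(v^m-u^m)$ has entries in $\mathrm{gr}\,R$ if and only if $pm\alpha\in M_d(W)$.

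We first show that, if $\theta(Y)$ has entries in $\tR+J^m$, then there exists $Y'\equiv Y\bmod u^m$ with $\theta(Y')\in M_d(\tR)$. Modulo $J^{m+1}$, write $\theta(Y)$ as the sum of a matrix over $R$ and of
\[
x=\sum_{l=0}^mx_lu^{m-l}\varpi^{[l]},\qquad x_l\in M_d(K_0).
\]
After adding some $\alpha u^m$ to $Y$, we may assume that $x_1=0$. By the cocycle condition, $x(u,w)-x(u,v)-x(v,w)$ has entries in $\mathrm{gr}\,R^{(2)}$. The coefficient of $u^m$ in this expression is $-x_0$. For $l\ge2$, the coefficient of $u^{m-l}\varpi^{[l-1]}\varpi'$ is $x_l$. Hence all the $x_l$ are integral, and $\theta(Y)$ has entries in $\tR+J^{m+1}$. We iterate and pass to the limit.

Now let $X$ be the matrix of a basis of $\fM$. Assume that $X\equiv\phi(Y)+\beta u^n\bmod u^{n+1}$ with $\theta(Y)\in M_d(\tR)$. This holds for $n=1$ and $Y=1$. By corollary \ref{phiR}, $\theta(X)-\phi(\theta(Y))$ has entries in $E\tR$. Its part of degree $n$ is $\beta(v^n-u^n)$, so $n\beta\in M_d(W)$.

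If $p\nmid n$, we replace $X$ with $X(1-\beta u^n)$. This is a change of basis in $\fM$, and it preserves the hypothesis because $v\equiv u\bmod ER$. If $n=pm$, put $\alpha=\phi^{-1}(\beta)$. Then $\theta(Y+\alpha u^m)$ has entries in $\tR+J^{m+1}$, and we replace $Y$ with a matrix $Y'\equiv Y+\alpha u^m\bmod u^{m+1}$ given by the previous paragraph. In both cases, we obtain $X\equiv\phi(Y)\bmod u^{n+1}$. The process converges $u$-adically.
\end{proof}

A semilinear bijection $\phi:D'\to D$ extends to a map $D'[[u]]\to D[[u]]$. If $\fN$ is a form of $D'[[u]]$, we denote by $\phi^*\fN$ the form of $D[[u]]$ generated by $\phi(\fN)$. Then $\fN=\phi^{-1}(\phi^*\fN)$.

\begin{dfn}
Let $\phi:D_{n+1}\to D_n$, for $n\ge0$, be semilinear bijections. A \emph{chain with weights in $[a,b]$} is a sequence of forms $\fM_n$ of $D_n[[u]]$ such that
\[
E^{-a}\phi^*\fM_{n+1}\subset\fM_n\subset E^{-b}\phi^*\fM_{n+1}.
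\]
It has \emph{height $h$} if $[a,b]\subset[-h,h]$.
\end{dfn}

Given a chain of height $h$, we choose a basis $s_n$ of $\fM_n$ and use $s_n(0)$ as a basis of $D_n$. We write $s_n=s_n(0)X_n$ and $\phi(s_{n+1})=s_nA_n$. Then
\begin{equation}\label{rec}
X_n(0)=1,\qquad E^hA_n^{\pm1}\in M_d(\fS),\qquad X_n=A_n(0)\phi(X_{n+1})A_n^{-1}.
\end{equation}

\begin{thm}\label{chain}
A stratified form is of Hodge type with weights in $[a,b]$ if and only if it is the first term of a chain of stratified forms with weights in $[a,b]$. This chain is unique and functorial, and all its terms are hyperstratified.
\end{thm}

\begin{proof}
Let $\fN$ be stratified, with connection matrix $\Omega$. The connection matrix $pu^{p-1}\phi(\Omega)$ of $\phi^*\fN$ has no pole at $\pi$. The map $\phi:\widehat\fS_n\to\widehat\fS_{n+1}$ is finite \'etale. By remark \ref{crit}.1, the condition of definition \ref{hodge} holds for $\fN$ at $n$ if and only if it holds for $\phi^*\fN$ at $n+1$.

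In a chain of stratified forms, $\phi^*\fM_{n+1}$ therefore spans the lattice generated by the horizontal sections at $\pi$. Hence every $\fM_n$ satisfies the condition at $0$, and $\fM_0$ satisfies it at every $n$.

Conversely, let $\fM_0$ be of Hodge type. We modify it along the lattice generated by the horizontal sections at $\pi$. By lemma \ref{modif} and proposition \ref{descent}, the result is $\phi^*\fM_1$ with $\fM_1$ stratified. Here $D_1$ is $D_0$ with scalars restricted along $\phi$. The form $\fM_1$ is again of Hodge type with weights in $[a,b]$, and we continue. Both operations are forced and functorial.

Finally, \eqref{rec} gives
\begin{equation}\label{rectheta}
\theta(X_n)=A_n(u)\,\phi(\theta(X_{n+1}))\,A_n(v)^{-1}.
\end{equation}
By corollary \ref{phiR}, this matrix has entries in $\tR\cap R[1/E]=R$.
\end{proof}

In particular, a bundle $\cE_0$ is of Hodge type if and only if there exist bundles $\cE_n$ and isomorphisms $\phi^*\cE_{n+1}[1/I_{\mathbb\Delta}]\simeq\cE_n[1/I_{\mathbb\Delta}]$ of bounded height. Thus the notion does not depend on $\pi$, and it includes $F$-crystals.

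\section{Filtered sequences}\label{secseq}

We now introduce the linear algebra objects. A lattice in a $K_0$-vector space $D$ defines a norm on $D$ and on $D_K:=D\otimes_{K_0}K$.

\begin{dfn}
A \emph{filtered sequence} $D$ of height $h$ consists, for each $n\ge0$, of
\begin{enumerate}
\item a finite dimensional $K_0$-vector space $D_n$ with a $W$-lattice $L_n$,
\item a semilinear bijection $\phi:D_{n+1}\to D_n$ such that $p^hL_n\subset\phi(L_{n+1})\subset p^{-h}L_n$,
\item a decreasing filtration $\Fil_n^\bullet$ of $D_{n,K}$ with jumps in $[-h,h]$.
\end{enumerate}
The height may depend on the object. A \emph{morphism} is a sequence of $K_0$-linear maps $f_n$ that commute with $\phi$, respect the filtrations and satisfy $\sup|f_n|<\infty$.
\end{dfn}

A \emph{subobject} $D'$ is a sequence of subspaces such that $\phi(D'_{n+1})=D'_n$. Let $t_H(D',n)$ be the sum, with multiplicities, of the jumps of the filtration induced on $D'_{n,K}$. Let $t_N(D',n)$ be the valuation of the determinant of $\phi:D'_{n+1}\to D'_n$ in bases of the induced lattices. For $m\le n$, we set
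\[
\deg_{m,n}(D'):=\sum_{m\le j<n}\big(t_H(D',j)-t_N(D',j)\big).
\]
For $0<\epsilon<1$, an \emph{$\epsilon$-perturbation} of $D$ is obtained by replacing $\phi:D_{n+1}\to D_n$ with $g_n\phi$ and $\Fil_n$ with $g'_n\Fil_n$. Here $g_n\in\GL(D_n)$ and $g_n'\in\GL(D_{n,K})$ satisfy $|g_n-1|\le\epsilon$ and $|g'_n-1|\le\epsilon$.

\begin{dfn}\label{wa}
A filtered sequence $D$ is \emph{weakly admissible with constant $C$} if, for all $m\le n$ and all subobjects $D'$,
\[
\deg_{m,n}(D')\le C\quad\text{and}\quad\deg_{m,n}(D)\ge-C .
\]
It is \emph{weakly admissible} if this holds for some $C$. It is \emph{stably weakly admissible} if, for some $\epsilon$, all its $\epsilon$-perturbations are weakly admissible. It is \emph{$(\epsilon,C)$-stable} if they are all weakly admissible with the same constant $C$.
\end{dfn}

A bounded change of the lattices changes $\deg_{m,n}$ by a bounded amount, because the sum telescopes. Weak admissibility and stable weak admissibility are therefore invariant under isomorphism.

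\begin{lem}\label{unif}
A stably weakly admissible sequence is $(\epsilon,C)$-stable for some $\epsilon$ and $C$.
\end{lem}

\begin{proof}
Take $\epsilon$ as in the definition. Perturbations do not change $\deg_{m,n}(D)$, and each term of $\deg_{m,n}(D')$ is uniformly bounded. If no $C$ works, we can therefore find disjoint intervals $[m_i,n_i)$ and, for each $i$, an $\epsilon$-perturbation with a subobject of degree at least $i$ on the $i$th interval. We splice these into a single $\epsilon$-perturbation. A subobject given on an interval extends uniquely to all indices. This perturbation is not weakly admissible, which is a contradiction.
\end{proof}

\begin{xmps}\leavevmode
\begin{enumerate}
\item Let $(a_n)$ be a bounded sequence of integers. Take $D_n=K_0$, $L_n=W$, the map $p^{a_n}\phi:D_{n+1}\to D_n$ and the jump $a_n$. This sequence is stably weakly admissible. It will correspond to the form generated by $\prod\phi^n(E/p)^{-a_n}$.
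\item Take $K=\mathbb Q_p$, $L_n=\mathbb Z_pe_1\oplus\mathbb Z_pe_2$ and $\phi=\mathrm{diag}(1,p)$. Let the jumps be $0$ and $1$, with $\Fil_n^1$ spanned by $e_1+p^ne_2$. A subobject of dimension one has $t_N\ge0$ at all indices and $t_H=1$ at one index at most. Hence the sequence is weakly admissible. It is not stably so, because an arbitrarily small perturbation makes $\Fil^1_n=\mathbb Q_pe_1$ for all large $n$.
\end{enumerate}
\end{xmps}

To attach a filtered sequence to a chain, we need a uniform version of Dwork's trick (compare \cite{Kis}, lemma 1.2.6, and \cite{GL}, section 3).

\begin{lem}\label{dwork}
There exists $c_0$, depending only on $E$ and $h$, such that $|X_n^{\pm1}|_{\rho_0}\le c_0$ for every chain of height $h$ and every $n$.
\end{lem}

\begin{proof}
We have $|A_n^{\pm1}|_{\rho_0}\le p^h$ and
\[
X_n-1=(A_n(0)-A_n)A_n^{-1}+A_n(0)\phi(X_{n+1}-1)A_n^{-1}.
\]
The first term vanishes at $u=0$, so its norm at $\rho\le\rho_0$ is at most $p^{2h}\rho/\rho_0$. By iteration, $X_n-1$ is a $u$-adically convergent sum whose $i$th term has norm at most $p^{2h(i+1)}\rho_0^{p^i-1}$ at $\rho_0$. These numbers are bounded. The same argument applies to $X_n^{-1}=A_n\phi(X_{n+1}^{-1})A_n(0)^{-1}$.
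\end{proof}

It follows that $\phi(X_{n+1})\in\GL_d(T)$. We may thus expand the elements of $\fM_n$ at $\pi$, and this identifies $\fM_n\otimes K((t))$ with $D_{n,K}((t))$, compatibly with $\nabla$. The form $\phi^*\fM_{n+1}$ spans $D_{n,K}[[t]]$. We say that the chain is \emph{adapted} to filtrations $\Fil_n$ if, for all $n$, $\fM_n$ spans
\[
H_n:=\sum_it^{-i}\,\Fil_n^i\otimes_KK[[t]] .
\]
The lattices of this shape are exactly those which are stable under $t\nabla$, and $H_n$ determines $\Fil_n$. Hence a chain of stratified forms is adapted to unique filtrations.

\begin{dfn}
Let $\cE$ be a prismatic vector bundle of Hodge type, with chain $(\fM_n)$. Its filtered sequence $\mathbf D(\cE)$ consists of the spaces $D_n$, the lattices $\fM_n(0)$, the maps $\phi$ and the filtrations to which the chain is adapted.
\end{dfn}

This is a functor by theorem \ref{chain}.

\section{Maximum principles}\label{secmax}

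In this section, the chains have height $h$ and are adapted to given filtrations, but they need not be stratified. Each $D_j$ has the norm defined by $\fM_j(0)$. The constants $c,c_1,c_2$ depend only on $E$ and $h$.

\begin{lem}\label{exact}
Let $(\fM_j)$ and $(\fM'_j)$ be two chains. Let $f_j:D_j\to D'_j$, for $m\le j\le n$, be linear maps that commute with $\phi$ and respect the filtrations for $j<n$. Then the matrix $G_m$ of $f_m$ in bases of $\fM_m$ and $\fM'_m$ satisfies
\[
|G_m|_{\rho_{n-m}}\le c_1|f_n| .
\]
\end{lem}

\begin{proof}
We have $G_j=X_j'^{-1}f_jX_j$, so $|G_n|_{\rho_0}\le c_0^2|f_n|$. For $j<n$, we have $G_j=A'_j\phi(G_{j+1})A_j^{-1}$. Thus $|E^{2h}G_j|_{\rho_{i}}\le|G_{j+1}|_{\rho_{i-1}}$ with $i=n-j$. Since $f_j(H_j)\subset H'_j$, the matrix $G_j$ has no pole at $\pi$. By \eqref{div},
\[
|G_j|_{\rho_i}\le p^{2h/p^i}|G_{j+1}|_{\rho_{i-1}} .
\]
We may take $c_1=c_0^2p^{2h/(p-1)}$.
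\end{proof}

\begin{cor}\label{ff}
The functor $\mathbf D$ is fully faithful on the isogeny category.
\end{cor}

\begin{proof}
A morphism of filtered sequences is determined by $f_0$. Letting $n\to\infty$ in lemma \ref{exact} gives $|G_0|_1<\infty$. This means that $f_0(\fM_0)\subset\fM'_0[1/p]$.
\end{proof}

The next result shows that errors made at each step do not accumulate.

\begin{prop}\label{approx}
Let $x_j\in D_j$, for $m\le j\le n$, satisfy
\[
|x_j-\phi(x_{j+1})|\le\eta\quad\text{and}\quad\mathrm{dist}(x_j,\Fil_j^0)\le\eta\qquad(m\le j<n).
\]
Then $|x_m|\le c_2\max(|x_n|,\eta)$. If $\fM_n$ is constant, then $|x_m|\le\max(|x_n|,c_2\eta)$.
\end{prop}

\begin{proof}
Put $y_j=X_j^{-1}x_j$. We approximate $y_j$ by a vector of bounded series. Let $N\ge1$ and $\delta\ge0$, and assume that
\begin{equation}\label{dec}
y_{j+1}=z_{j+1}+\Delta_{j+1},\quad z_{j+1}\in\fS[1/p]^d,\quad\Delta_{j+1}\equiv0\bmod u^N,\quad|\Delta_{j+1}|_{\rho_0}\le\delta .
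\end{equation}
Then $\phi(\Delta_{j+1})\in T^d$ has norm at most $\rho_0^{(p-1)N}\delta$. Put $\mu=\max(\rho_0^{(p-1)N}\delta,\eta)$. In what follows, $O(\mu)$ refers to $|\cdot|_{\rho_0}$, with a constant depending only on $E$ and $h$.

Let $B=E^hA_j\in M_d(\fS)$ and $\Psi=\phi(X_{j+1})^{-1}A_j(0)^{-1}\in M_d(T)$. Then $|\Psi|_{\rho_0}\le p^hc_0$ and $E^hX_j^{-1}=B\Psi$. Hence
\[
E^hy_j=B\phi(z_{j+1})+w,\qquad w:=B\phi(\Delta_{j+1})+B\Psi\big(x_j-\phi(x_{j+1})\big)=O(\mu),
\]
where $\phi(x_{j+1})$ is written in the basis of $D_j$.

The $K$-linear map $x\mapsto B\Psi x\bmod t^h$ on $D_{j,K}$ has uniformly bounded norm. It kills $\Fil_j^0$, because $\Fil_j^0\subset H_j$. The remainder of $E^hy_j$ modulo $E^h$ is therefore $O(\eta)$. The remainder map on $T$ is continuous, so the remainder of $w$ is $O(\mu)$. Weierstrass division in $\fS$ now gives
\[
B\phi(z_{j+1})=E^hz+r,\qquad|z|_1\le|z_{j+1}|_1,\qquad r=O(\mu).
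\]
Thus $y_j-z=E^{-h}(r+w)$ satisfies $|y_j-z|_{\rho_0}\le c\mu$, where $c$ does not depend on $N$.

Choose $N$ such that $c\rho_0^{(p-1)N}\le1$, and assume that $\delta\ge c\eta$. Then $|y_j-z|_{\rho_0}\le\delta$. We define $z_j$ by adding to $z$ the terms of degree less than $N$ of $y_j-z$. This gives \eqref{dec} at the index $j$, with the same $\delta$, and
\[
|z_j|_1\le\max(|z_{j+1}|_1,\rho_0^{-N}\delta).
\]
Since $x_m=z_m(0)$, we obtain $|x_m|\le\max(|z_n|_1,\rho_0^{-N}\delta)$.

To start the induction, we take for $z_n$ the truncation of $y_n$ and $\delta=\max(c_0|x_n|,c\eta)$. Then $|z_n|_1\le\rho_0^{-N}\delta$. If $\fM_n$ is constant, we take $X_n=1$, $z_n=x_n$ and $\delta=c\eta$.
\end{proof}

\begin{prop}\label{nec}
There exist $\epsilon$ and $C$, depending only on $E$, $h$ and $d$, such that the filtered sequence of every adapted chain of height $h$ and rank $d$ is $(\epsilon,C)$-stable. We have $\deg_{m,n}(D)=0$. If $\fM_n$ is constant, then $\deg_{m,n}(D')\le0$ for every $m\le n$ and every subobject $D'$ of an $\epsilon$-perturbation.
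\end{prop}

\begin{proof}
The determinant of $A_j$ is a unit of $\fS$ times a power of $E$. The exponent can be read at $\pi$ and equals $t_H(D,j)$. Setting $u=0$ gives $t_N(D,j)=t_H(D,j)$.

Let $D'$ be a subobject of an $\epsilon$-perturbation, with maps $\phi'$, and fix $n$. After taking an exterior power and replacing $h$ with $dh$, we may assume that $D'$ has dimension one. Put $a_j=t_H(D',j)$ for $j<n$ and $a_j=0$ for $j\ge n$. The forms
\[
\prod_{i\ge0}\phi^i(E/p)^{a_{j+i}}\cdot\fM_j
\]
are a chain of height $2h$ for the maps $p^{-a_j}\phi$. This chain is adapted to the filtrations $\Fil_j^{\bullet+a_j}$, has the same lattices, and has the same $n$th term.

Choose $x_n\in D'_n$ of norm $1$ and put $x_j=p^{-a_j}\phi'(x_{j+1})$. Then $|x_m|=p^{\deg_{m,n}(D')}$. Let $M=\max_{j\le n}|x_j|$. Proposition \ref{approx} applies to the new chain with $\eta=\epsilon M$, and gives $M\le c_2\max(1,\epsilon M)$. If $\epsilon c_2<1$, it follows that $M\le c_2$. When $\fM_n$ is constant, we get $M\le1$ in the same way.
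\end{proof}

\section{Stably weakly admissible implies admissible}\label{secadm}

The key step is a statement of linear algebra. Two stable systems of lattices that agree at one index stay close at all smaller indices.

\begin{prop}\label{two}
Let $(L_j)$ and $(\Lambda_j)$ be two systems of lattices for the same data $(D_j,\phi,\Fil_j)$ of dimension $d$. Assume that both give $(\epsilon,C)$-stable sequences of height $h$, and that $L_n=\Lambda_n$. Then
\[
p^\kappa L_j\subset\Lambda_j\subset p^{-\kappa}L_j\qquad(j\le n)
\]
with $\kappa$ depending only on $p,d,h,\epsilon,C$.
\end{prop}

\begin{proof}
We write $|\cdot|$ and $\|\cdot\|$ for the norms of $L_j$ and $\Lambda_j$. For each $j$, choose a basis $(e_i)$ of $L_j$ such that $(p^{-\mu_i}e_i)$ is a basis of $\Lambda_j$, with $\mu_1\ge\cdots\ge\mu_d$. Put $\sigma_s(j)=\mu_1+\cdots+\mu_s$. Each $\mu_i$ changes by at most $2h$ from one index to the next, and vanishes at $n$. We have
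\[
t_N^\Lambda(D,j)-t_N^L(D,j)=\sigma_d(j)-\sigma_d(j+1),
\]
so $|\sigma_d(j)|\le2C$ for $j\le n$.

Choose $r>0$ such that $p^{4h-r}\le\epsilon$ and $p^{1-r/2}\le\epsilon$. Fix $0<s<d$, and assume that $\mu_s-\mu_{s+1}\ge r$ at all the indices of an interval $[m,m']$. We claim that
\begin{equation}\label{claim}
\sigma_s(m)\le\sigma_s(m')+3C .
\end{equation}
Let $U_j$ be spanned by $e_1,\ldots,e_s$ and $V_j$ by $e_{s+1},\ldots,e_d$. We shall make $U$ a subobject by a perturbation which is small for $L$, and $V$ a subobject by a perturbation which is small for $\Lambda$. We use repeatedly that $\|x\|\le p^{-\mu_s}|x|$ on $U_j$ and $\|y\|\ge p^{-\mu_{s+1}}|y|$ on $V_j$.

We first perturb the maps. For $m\le j<m'$, consider the blocks
\[
\alpha:U_{j+1}\to U_j,\qquad\beta:V_{j+1}\to U_j,\qquad\gamma:U_{j+1}\to V_j
\]
of $\phi$. From $\|\gamma\|\le p^h$ and $|\beta|\le p^h$, we deduce $|\gamma|\le p^{3h-r}$ and $\|\beta\|\le p^{3h-r}$. Hence $\phi-\gamma=(1-\gamma\phi^{-1})\phi$ is an $\epsilon$-perturbation for $L$ that preserves $U$. Similarly, $\phi-\beta$ is an $\epsilon$-perturbation for $\Lambda$ that preserves $V$. The first induces $\alpha$ on $U$, and the second induces $\alpha$ on $D/V$. For these perturbed maps, we therefore have
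\begin{equation}\label{tN}
t_N^L(U,j)+t_N^\Lambda(V,j)=t_N^\Lambda(D,j)-\sigma_s(j)+\sigma_s(j+1).
\end{equation}

We now perturb the filtrations. Choose an irrational $\tau\in[r/2,r/2+1]$, and give $D_{j,K}=U_{j,K}\oplus V_{j,K}$ the norm $\max(p^{-\tau}|x|,|y|)$. As $K$ is discretely valued, there exists an orthogonal basis adapted to $\Fil_j$. Since $p^\tau\notin|K^\times|$, each vector of this basis has one of its two components strictly larger than the other. Let $P$ (resp.\ $Q$) be spanned by the vectors whose component in $U$ (resp.\ in $V$) is the larger one. Then $D_{j,K}=P\oplus Q$ as filtered spaces.

By orthogonality, the same strict inequalities hold for all nonzero vectors of $P$ and $Q$. Thus $P$ projects injectively to $U_{j,K}$ and $Q$ to $V_{j,K}$, and both projections are bijective by a dimension count. It follows that $P$ is the graph of a map $\xi:U_{j,K}\to V_{j,K}$ with $|\xi|\le p^{-\tau}\le\epsilon$. Likewise, $Q$ is the graph of a map $\xi':V_{j,K}\to U_{j,K}$ with $|\xi'|\le p^\tau$, so that $\|\xi'\|\le p^{\tau-r}\le\epsilon$. We use the perturbation $(1-\xi)\Fil_j$ for $L$ and the perturbation $(1-\xi')\Fil_j$ for $\Lambda$. They move $P$ to $U$ and $Q$ to $V$ respectively, so
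\begin{equation}\label{tH}
t_H(U,j)+t_H(V,j)=t_H(D,j).
\end{equation}

Subtracting \eqref{tN} from \eqref{tH} and summing over $j$, we get
\[
\sigma_s(m)-\sigma_s(m')=\deg^L_{m,m'}(U)+\deg^\Lambda_{m,m'}(V)-\deg^\Lambda_{m,m'}(D)\le3C .
\]
This proves \eqref{claim}.

Put $S_s=\max_{j\le n}\sigma_s(j)$. For $0<s<d$, let $m$ be an index where this maximum is reached. Let $m''\in[m,n]$ be the first index at which $\mu_s-\mu_{s+1}<r$. Applying \eqref{claim} to $[m,m''-1]$ when $m''>m$, we get $S_s\le\sigma_s(m'')+3C+2hd$. Since $\mu_s-\mu_{s+1}=2\sigma_s-\sigma_{s-1}-\sigma_{s+1}$, we obtain
\[
2S_s\le S_{s-1}+S_{s+1}+2M,\qquad M:=r/2+3C+2hd .
\]
The function $s\mapsto S_s-Ms(d-s)$ is therefore convex. As $S_0=0$ and $S_d\le2C$, we get $S_s\le2C+Ms(d-s)$. This bounds $\mu_1=\sigma_1$ from above and $\mu_d=\sigma_d-\sigma_{d-1}$ from below.
\end{proof}

Let $D$ be a filtered sequence of height $h$ and let $n\ge0$. We define the \emph{truncated chain} $(\fM_j^{(n)})_j$ as follows. For $j\ge n$, $\fM_j^{(n)}$ is the constant form with lattice $\phi^{n-j}(L_n)$. For $j<n$, it is the modification of $\phi^*\fM^{(n)}_{j+1}$ along $H_j$. This makes sense by lemma \ref{dwork} and descending induction. The chain has height $h$, and its terms are stratified by lemma \ref{modif}. It is adapted to $\Fil_j$ for $j<n$ and to the filtration with single jump $0$ for $j\ge n$.

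\begin{prop}\label{constr}
Let $D$ be an $(\epsilon,C)$-stable sequence of height $h$ and dimension $d$. There exists an adapted chain of stratified forms such that $p^\kappa L_j\subset\fM_j(0)\subset p^{-\kappa}L_j$ for all $j$, with $\kappa$ depending only on $E,d,h,\epsilon,C$. If $D$ is periodic, then so is the chain.
\end{prop}

\begin{proof}
The proof of proposition \ref{two} uses only the maps and filtrations of index $j<n$. By proposition \ref{nec}, it therefore applies to $L_j$ and $\fM_j^{(n)}(0)$. We obtain $\kappa_0$ such that
\begin{equation}\label{bound}
p^{\kappa_0}L_j\subset\fM_j^{(n)}(0)\subset p^{-\kappa_0}L_j\qquad(j\le n).
\end{equation}
For $s\in D_j[[u]]$ and $n\ge j$, let $N_j^n(s)$ be the norm $|\cdot|_{\rho_{n-j}}$ of the coordinates of $s$ in a basis of $\fM_j^{(n)}$. It does not depend on the basis. We define the $\fS$-module
\[
\fM_j:=\Big\{s\in D_j[[u]],\ \limsup_{n\to\infty}N_j^n(s)\le1\Big\}.
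\]
This definition is compatible with shifts of the index, which gives the assertion on periodicity.

\emph{The module $\fM_j(0)$ is a lattice close to $L_j$.} By \eqref{bound}, it is contained in $p^{-\kappa_0}L_j$. Conversely, let $x\in p^{\kappa_0}L_j$. For each $l\ge j$, choose $s_l\in\fM_j^{(l)}$ with $s_l(0)=x$. Lemma \ref{exact}, applied to the identity maps, gives
\[
N_j^n(s_l)\le c_1p^{\kappa_0}\qquad(j\le n\le l).
\]
In particular, each coefficient of $s_l$ is bounded as $l$ varies. By the Hahn-Banach theorem over $K_0$ (\cite{Sch}, section 9), the limit of convergent sequences extends to a linear form $\mathrm{Lim}$ on bounded sequences such that $|\mathrm{Lim}\,a_l|\le\limsup|a_l|$. Let $s=\mathrm{Lim}\,s_l$, taken coefficientwise. This operation commutes with multiplication by a fixed matrix of power series. Hence $s(0)=x$ and $N_j^n(s)\le c_1p^{\kappa_0}$ for all $n$. A fixed power of $p$ multiplies $s$ into $\fM_j$.

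\emph{The module $\fM_j$ is a form.} Since $\rho_{n-j}\to1$, we have $\fM_j\cap uD_j[[u]]=u\fM_j$. By successive approximation modulo the powers of $u$, any lift of a basis of $\fM_j(0)$ is a basis of $\fM_j$.

\emph{These forms are a chain.} Any $s\in D_j[[u]]$ is uniquely $\sum_{i<p}u^i\phi(s_i)$ with $s_i\in D_{j+1}[[u]]$. For $n>j$, the norm at $\rho_{n-j}$ of its coordinates in a basis of $\phi^*\fM_{j+1}^{(n)}$ is
\[
\widetilde N_j^n(s)=\max_i\rho_{n-j}^iN_{j+1}^n(s_i).
\]
Thus $\phi^*\fM_{j+1}$ is defined by $\limsup\widetilde N_j^n\le1$. The truncated chains have height $h$, so $N_j^n(E^hs)\le\widetilde N_j^n(s)$ and $\widetilde N_j^n(E^hs)\le N_j^n(s)$. Hence $(\fM_j)$ is a chain of height $h$.

\emph{The chain is adapted.} If $N_j^n(s)<\infty$ for some $n>j$, then the coordinates of $s$ lie in $T$ and $s\in H_j$. Thus $\fM_j\subset H_j$. Conversely, if $s\in H_j$ and $E^ls\in\fM_j$, then \eqref{div} gives $N_j^n(s)=p^{l/p^{n-j}}N_j^n(E^ls)$ for large $n$. So $s\in\fM_j$. This shows that $\fM_j$ is the modification of $\phi^*\fM_{j+1}$ along $H_j$.

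\emph{The forms are stratified.} The operator $\partial^{\langle l\rangle}$ preserves $\fM_j^{(n)}$ and lowers the order by at most $l$. It therefore maps $u^m\fM_j^{(n)}$ into $u^{\max(m-l,0)}\fM_j^{(n)}$. Hence
\[
N_j^n(\partial^{\langle l\rangle}s)\le\rho_{n-j}^{-l}N_j^n(s).
\]
Letting $n\to\infty$, we see that $\partial^{\langle l\rangle}$ preserves $\fM_j$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p>0$. Then $\mathbf D$ is an equivalence between the isogeny category of prismatic vector bundles of Hodge type on $\cO_K$ and the category of stably weakly admissible filtered sequences. A bundle has weights in $[a,b]$ if and only if all the jumps of its filtrations lie in $[a,b]$.
\end{thm}

\begin{proof}
The functor takes its values in the second category by proposition \ref{nec}. It is fully faithful by corollary \ref{ff}. Let $D$ be stably weakly admissible. By lemma \ref{unif} and proposition \ref{constr}, there exists an adapted chain of stratified forms whose lattices are at bounded distance from the $L_j$. By theorem \ref{chain}, its first term is a prismatic vector bundle $\cE$ of Hodge type, and the chain is that of $\cE$. The identity maps give $\mathbf D(\cE)\simeq D$. The last assertion follows from the formula for $H_n$.
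\end{proof}

\section{Applications}\label{secgal}

We first show that admissibility puts no condition on the filtrations alone. The lattices below are a variant of the strongly divisible lattices of \cite{Laf}.

\begin{thm}\label{RH}
Let $\phi:D_{n+1}\to D_n$ be semilinear bijections, and let $\Fil_n$ be arbitrary filtrations of the $D_{n,K}$ with jumps in $[a,b]$. Then these data underlie $\mathbf D(\cE)$ for some prismatic vector bundle $\cE$ of Hodge type.
\end{thm}

\begin{proof}
Choose any lattice $L_0$, and assume that $L_n$ is constructed. Since $K/K_0$ is totally ramified, $\Fil_n$ induces a filtration $\overline\Fil$ on $(L_n\otimes\cO_K)/\pi=L_n/p$. Choose a decomposition $L_n=\bigoplus L^i$ such that $\overline\Fil{}^i=\bigoplus_{l\ge i}L^l/p$. Define $L_{n+1}$ by $\phi(L_{n+1})=\bigoplus p^iL^i$. Then $t_N(D,n)=t_H(D,n)$.

An $\epsilon$-perturbation with $\epsilon<p^{a-b}$ changes neither $\phi(L_{n+1})$ nor $\overline\Fil$. Let $D'$ be a subobject of dimension $s$ of such a perturbation, and let $x\in\bigwedge^sL_n$ generate $\det(D'_n\cap L_n)$. The reduction of $x$ is nonzero and lies in the step $t_H(D',n)$ of the filtration of $\bigwedge^s(L_n/p)$. Thus $x$ has a component of some degree $i\ge t_H(D',n)$ which is not divisible by $p$. Since $p^{t_N(D',n)}x\in\bigwedge^s\phi(L_{n+1})$, we get $t_N(D',n)\ge i$. The sequence is therefore $(\epsilon,0)$-stable, and theorem \ref{main} applies.
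\end{proof}

If the multiset of jumps of $\Fil_n$ varies with $n$, then $\cE$ has no Frobenius structure, because the chain of an $F$-crystal does not depend on the index.

We now turn to Galois representations. By \cite{BS23}, theorem 5.6, prismatic $F$-crystals on $\cO_K$ are equivalent to lattices in crystalline representations of $G_K$. We normalize Hodge-Tate weights so that they are the weights of the $F$-crystal.

\begin{rmk}\label{const}
For an $F$-crystal, our construction is Kisin's (\cite{Kis}, section 1.2), and it gives the constant sequence defined by the associated filtered $\phi$-module. A constant sequence which is weakly admissible satisfies Fontaine's inequalities, as one sees by letting $n-m\to\infty$. Conversely, \eqref{CF} and proposition \ref{nec} show that Fontaine's inequalities imply stable weak admissibility. So, by the theorem of Colmez and Fontaine, the two conditions agree on constant sequences.
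\end{rmk}

We say that prismatic vector bundles $\cE_i$ \emph{converge} to $\cE$ if they have bases in which their Taylor matrices converge in $M_d(R)$ to that of $\cE$. For each $m$, the bundles $\cE_i$ and $\cE$ are then isomorphic modulo $(p,I_{\mathbb\Delta})^m$ for large $i$.

\begin{thm}\label{dense}
Assume that $k$ is finite. For a prismatic vector bundle $\cE$ on $\cO_K$, the following are equivalent:
\begin{enumerate}
\item $\cE$ is of Hodge type with weights in $[a,b]$,
\item $\cE$ is isogenous to a limit of direct summands of bundles attached to lattices in crystalline representations of $G_K$ with weights in $[a,b]$.
\end{enumerate}
\end{thm}

\begin{proof}
The first condition holds for $F$-crystals with weights in $[a,b]$ and is invariant under isogeny. By remark \ref{crit}.2, it passes to direct summands. If Taylor matrices converge in $R$, then, by \eqref{conn}, the operators $t_n\nabla$ converge modulo each power of $t_n$. The same remark shows that the condition passes to limits. Hence the second condition implies the first.

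Conversely, let $(\fM_j)$ be the chain of $\cE$, of height $h$, and put $D=\mathbf D(\cE)$. Fix $N\ge1$ and put $\Lambda_j=\fM_j^{(N)}(0)$. We identify $D_N$ with $D_0$ by any linear isomorphism that carries $\Lambda_N=L_N$ to $\Lambda_0$. Repeating the block $(D_j,\Lambda_j,\phi,\Fil_j)_{0\le j<N}$, we obtain a periodic filtered sequence.

Let $\epsilon$ and $C$ be as in proposition \ref{nec}. Since $\fM_N^{(N)}$ is constant, a subobject of an $\epsilon$-perturbation has degree at most $0$ on each complete block. It has degree at most $C$ on a part of a block. The periodic sequence is therefore $(\epsilon,2C)$-stable, with constants independent of $N$.

Proposition \ref{constr} gives a periodic chain $(\fN_j)$, with weights in $[a,b]$, whose terms are hyperstratified by theorem \ref{chain}. The sum $\fN_0\oplus\cdots\oplus\fN_{N-1}$ is an $F$-crystal. Hence $\fN^{(N)}:=\fN_0$ is a direct summand of the required kind.

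Let $G_N$ be the matrix of a basis of $\fN^{(N)}$ in a fixed basis of $\fM_0$. The lattices $\fN_N(0)$ and $L_N$ are at a distance bounded independently of $N$. By lemma \ref{exact}, there exists an integer $l$ such that $|G_N^{\pm1}|_{\rho_N}\le p^{l-1}$ for all $N$. For fixed $m$ and large $N$, the matrices $G_N^{\pm1}$ therefore have coefficients in $p^{-l}W$ modulo $u^m$. Since $k$ is finite, there are then only finitely many possibilities for the image of $\fN^{(N)}$ in $D_0[u]/u^m$. After passing to a subsequence and changing bases, $G_N$ converges $u$-adically to a matrix $G\in\GL_d(\fS[1/p])$. It defines a form $\fN$ with $\fN[1/p]=\fM_0[1/p]$.

The Taylor matrices $\theta_N$ of the $\fN^{(N)}$ converge coefficientwise to that of $\fN$. By \eqref{rectheta},
\[
E(u)^hE(v)^h\theta_N\in M_d(W[[u]])\cdot\phi(M_d(\tR))\cdot M_d(W[[v]]),
\]
where the right hand side is the set of products. It is compact in $M_d(R)$ by corollary \ref{phiR}. Multiplication by $E$ is a closed embedding of $R$ into itself, so the $\theta_N$ also lie in a compact subset of $M_d(R)$. The map $R\to K_0[[u,v]]$ is continuous and injective. Hence the limit of the $\theta_N$ belongs to $M_d(R)$, and the convergence holds in $R$. Thus $\fN$ is a prismatic vector bundle which is isogenous to $\cE$ and is the limit of the $\fN^{(N)}$.
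\end{proof}

\end{document}
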